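# Output moments and fractal dimensions in analytic flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic method that computes the fractal dimension $D$ of a basin boundary with error $\delta$ from a number of orbits polynomial in $\ln(1/\delta)$. We call it Output Moment Matching (OMM). It uses only the exit points and exit times of orbits launched from one segment. The bound is proved for analytic flows in which the boundary is the stable manifold of a hyperbolic saddle with one unstable direction, for any $D$ and any dimension of phase space. At resolution $\epsilon$ the cost is a power of $\ln(1/\epsilon)$, against $\epsilon^{-D}$ for the Output Function Evaluation method and $\epsilon^{D-1}$ for the uncertainty method. We specialize the result to scattering by Gaussian hills, and we show that finite smoothness alone allows no such bound.

***Motivation.*** — When a system has several final states, the set of initial conditions that separates them is often fractal. Its dimension determines how much predictability is gained by measuring the initial state more accurately [1]. One usually studies the intersection $K$ of this set with a segment of initial conditions. Output functions, such as the escape time or the deflection angle, are singular on $K$. We write $D$ for the box-counting dimension of $K$, and we measure the cost of finding it by the number $N$ of integrated orbits.

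At resolution $\epsilon$, the uncertainty method [1] needs $N_{unc}\sim\epsilon^{D-1}$ orbits. The Output Function Evaluation (OFE) method of de Moura and Grebogi [2] needs $N_{OFE}\sim\epsilon^{-D}$, which is better for $D<1/2$. Breban and Nusse [3] extract more precision from a given grid. Leitão, Lopes and Altmann [4] reach long escape times at polynomial cost by Monte Carlo sampling. Vilela, de Oliveira and Grisi [5] estimate $D$ from the frequency of basin changes on approaching one boundary point. These methods end in a power-law fit or a sample average, and none comes with an error bound that decreases faster than every power of $N$.

Much faster convergence is known when $K$ is generated by explicitly given analytic maps of an interval [6]. This does not cover saddles, whose stable holonomies are in general not analytic. Periodic-orbit expansions do extend to analytic hyperbolic systems [7]. However, they require the equations and the symbolic dynamics. Their error bounds at period $p$ have the form $\exp(-cp^a)$, while the number of orbits is exponential in $p$, so the resulting cost exceeds every power of $\ln(1/\delta)$.

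In this Letter we introduce the *Output Moment Matching* (OMM) method. For analytic flows with a hyperbolic saddle having one unstable direction, we prove that it finds $D$ with error $\delta$ from

$$
N_{OMM}=O\big(\ln^{2m+3}(1/\delta)\big)
\tag{1}
$$

orbits. Here $m$ is the number of output functions recorded for each orbit, and $m=3$ for planar scattering. We know of no earlier polylogarithmic bound for this class of systems, even with the equations given.

***Method.*** — We begin with the OFE method. It adapts the step to the slope of an output function, so that nearly all evaluations fall close to $K$. Its cost is the number of intervals of size $\epsilon$ needed to cover $K$, because it visits every one of them.

Most of these visits are redundant. After magnification, the output functions on many small intervals are almost linear combinations of those on a few others, in a sense made precise below. We therefore refine the segment one scale at a time, and at each scale we keep only a small weighted set of intervals with the same output moments. Pruning by moments is the recombination idea that Litterer and Lyons [8] used for diffusions. The main work is to show that moments measured on a short *smooth* stretch of an interval control the whole fractal inside it.

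Let $S^t$ be a complete real-analytic flow on a $d$-dimensional analytic submanifold $M$ of a Euclidean space. The exit surface $\Sigma$ is an analytic hypersurface of $M$, transverse to the flow and crossed at most once by each orbit. It may have several components, one for each final state. We describe its points by an analytic embedding in $\mathbb R^{m-1}$.

Let $U$ be the open set of points whose orbits cross $\Sigma$. For $\xi\in U$, let $\tau(\xi)$ be the crossing time and $\phi(\xi)$ the crossing point. The output

$$
\Phi=(\phi,\tau):U\to\Sigma\times\mathbb R\subset\mathbb R^m
$$

is an analytic diffeomorphism. We make two assumptions.

**(A)** The saddle $\Lambda$ is a hyperbolic basic set (compact, transitive, locally maximal and without equilibria). Its strong unstable manifolds, which we call *leaves*, are one-dimensional. Its stable and unstable sets satisfy $W^s\cap U=\emptyset$ and $W^u\setminus\Lambda\subset U$.

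**(B)** The initial conditions form an analytic arc $C:[0,1]\to U\cup W^s$, upstream of $\Sigma$ and nowhere tangent to the flow. Its endpoints lie in $U$. It meets the weak stable manifolds of $\Lambda$ transversally, in a nonempty set $K=C^{-1}(W^s)$.

We abbreviate $\Phi(C(b))$ to $\Phi(b)$, and likewise for $\phi$ and $\tau$. Define

$$
Z(s)=\int_0^1|\phi'(b)|^{-s}\,db,\qquad
\mu_\nu=\frac1{\nu!}\int_0^1\frac{(\ln|\phi'(b)|)^\nu}{|\phi'(b)|}\,db ,
\tag{2}
$$

so that $Z(1-u)=\sum_\nu\mu_\nu u^\nu$. The function $Z$ is related to the partition sums of Kovács and Tél [9] and to the distance zeta function [10]. Its leading pole is at $s=D-1$, and we locate it by the classical ratio of Taylor coefficients. What we need is thus a very accurate quadrature rule for the $\mu_\nu$.

The rule is built as follows. There are two fixed integer parameters $k$ and $j$. The integer $\nu$ sets the accuracy, and $n=j\nu$. We maintain a list of *pieces* $P=[a,a+\ell]$ with weights $\omega_P\ge0$, starting from $[0,1]$ with weight 1. For $q=1,\dots,n$ we perform three steps.

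1. *Cut.* While some piece is longer than $2^{-q}$, launch orbits from the points of the grid $2^{-q}k^{-1}\mathbb Z$ in its middle third. Stop them all when the first one exits, and cut the piece at the corresponding point. Exit times need be compared only to within one unit. Both parts inherit the weight.

2. *Retire.* If $\ell|\phi'(a)|\le1/k$, remove $P$ from the list. Add its $n$-point Gauss rule, multiplied by $\omega_P$, to the quadrature rule.

3. *Prune.* For each remaining piece put
$$
\Phi_P(t)=\Phi(a+\ell t)-(0,\tau(a)),\qquad 0\le t\le1/k .
$$
Two pieces belong to the same *class* if they have equal length and their values $\Phi_P(i/(jk))$, $0\le i\le j$, round to the same points of $j^{-1}\mathbb Z^m$. Let $t_0,\dots,t_n$ be the Chebyshev nodes of $[0,1/k]$, and let $R=(n+1)\binom{n+2m}{2m}$. In each class with more than $R$ pieces, choose new nonnegative weights, at most $R$ of them nonzero, that preserve
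$$
\sum_P\omega_P\,Q\big(\Phi_P(t_i),\Phi_P'(t_i)\big)
\tag{3}
$$
for every $i$ and every polynomial $Q$ of degree at most $n$. Delete the pieces of weight zero.

Step 3 is possible by Carathéodory's argument. Equation (3) imposes $R$ linear conditions. While more than $R$ weights are positive, one can move them along a null vector of these conditions until one weight vanishes.

All outputs used in steps 2 and 3 are computed to accuracy $4^{-n}$. Derivatives are replaced by difference quotients with step $\ell2^{-n}$, and Eq. (3) is imposed on the computed values. After stage $n$ we discard the pieces still on the list. We apply the accumulated rule to Eq. (2), obtaining $\hat Z$ and $\hat\mu_\nu$, and return

$$
\hat D_\nu=2-\hat\mu_\nu/\hat\mu_{\nu+1}.
$$

**Theorem.** *Assume (A) and (B). Let $k$ be sufficiently large, and let $j$ be sufficiently large in terms of $k$. Then there is $\theta<1$ such that $|\hat D_\nu-D|=O(\theta^\nu)$ as $\nu\to\infty$. The method integrates $O(\nu^{2m+3})$ orbits, each for a time $O(\nu)$ and to $O(\nu)$ digits. The number of other arithmetic operations is polynomial in $\nu$. The thresholds for $k$ and $j$, and the constants, depend on the system.*

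***Analysis.*** — We write $\lesssim$ and $\asymp$ for bounds up to constant factors, and $c$ for small positive constants. Let $\rho(b)=\mathrm{dist}(b,K)$.

We use two groups of standard facts. The first is stable manifold theory [11]. The set $\Lambda$ has a compact neighborhood $\mathcal N$, carrying an invariant unstable cone field, such that an orbit staying in $\mathcal N$ for all positive (negative) times lies in $W^s$ ($W^u$).

An orbit that starts very near $\Lambda$ therefore has two options. It stays in $\mathcal N$ forever, or it leaves after a long time, close to the compact set of points of $\partial\mathcal N$ whose past lies in $\mathcal N$. By (A) that set is contained in $U$. Hence orbits of $W^s$ that come near enough to $\Lambda$ never leave $\mathcal N$, and

$$
\tau(\xi)\to+\infty\quad\text{when }\xi\in U\text{ tends to a point of }W^s .
\tag{4}
$$

The second group concerns dimension [12]. The intersections of $\Lambda$ with local leaves carry measures that give mass $\asymp r^D$ to every small ball of radius $r$ centered on $\Lambda$. The exponent $D$ is the largest ratio of entropy to positive Lyapunov exponent among ergodic measures on $\Lambda$. The set $K$ carries such a measure too, because stable holonomies of codimension one are bi-Lipschitz. Moreover, $D<1$ unless $\Lambda$ is an attractor [13]. It is not an attractor here, since otherwise $K$ would be both open and closed in $[0,1]$.

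Counting balls now gives

$$
\mathrm{Leb}\{b:\rho(b)\le r\}\asymp r^{1-D}\qquad(r\le1).
\tag{5}
$$

It also gives *porosity*: for some $\kappa>0$, every interval of length $\ell\le1$ in $[0,1]$ contains a point at distance at least $\kappa\ell$ from $K$. The same holds for $\Lambda$ along the leaves.

We first describe what happens to a small piece of $C$ under the flow.

**Lemma 1.** *Fix $A>1$, and for $b\notin K$ put $G_b(u)=S^{\tau(b)}C(b+\rho(b)u)$. For small $\rho(b)$, these curves are holomorphic and uniformly bounded on a fixed complex neighborhood of $[-A,A]$.*

*If $\rho(b_i)\to0$ and $G_{b_i}\to G$, then $G$ is a regular parametrization of an arc of a leaf. For $u\in[-A,A]$, the ratio $\rho(b_i+\rho(b_i)u)/\rho(b_i)$ tends to zero if $G(u)\in\Lambda$, and stays away from zero otherwise. Finally, $\tau(b)\lesssim\ln(2/\rho(b))$.*

*Proof.* Let $p\in K$ be nearest to $b$, and put $\lambda_q=|(S^q\circ C)'(p)|$ for integers $q\ge0$. By transversality and compactness of $K$, after a bounded time the orbit of $C(p)$ stays in $\mathcal N$ and its tangent vector stays in the unstable cone. There is only one expanding direction, so for $q\le q'$ we have

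$$
e^{c(q'-q)}\lesssim\lambda_{q'}/\lambda_q,\qquad
\|DS^{q'-q}(S^qC(p))\|\lesssim\lambda_{q'}/\lambda_q .
$$

For complex $z$, let $h_q$ be the displacement of $S^qC(p+z)$ from $S^qC(p)$, in a finite atlas of analytic charts. Then $h_{q+1}=DS^1h_q+O(|h_q|^2)$, and so

$$
\frac{|h_q|}{\lambda_q}\lesssim|z|+\sum_{i<q}\lambda_i\Big(\frac{|h_i|}{\lambda_i}\Big)^2 .
$$

Since $\sum_{i<T}\lambda_i\lesssim\lambda_T$, induction gives $|h_q|\lesssim\lambda_q|z|$ for all $q\le T$, provided $\lambda_T|z|$ is less than a small constant $u_0$.

Thus the curves $u\mapsto S^TC(p+u/\lambda_T)$ are holomorphic and uniformly bounded on $|u|<u_0$. They have unit speed at $0$, so after decreasing $u_0$ their speed is bounded below. Each limit as $T\to\infty$ passes through a point of $\Lambda$. It lies in the leaf of that point, because the displacement $q$ steps earlier is $O(e^{-cq})$. The same estimate, applied to segments tangent to the unstable direction, shows that all local leaves are analytic, with a uniform complex domain and bound.

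Let $T$ be the last integer with $\lambda_T\rho(b)\le u_0/(2A+2)$. Then $\lambda_T\rho(b)\asymp1$ and $T\lesssim\ln(2/\rho(b))$. The curves $\tilde G_b(u)=S^TC(b+\rho(b)u)$ form a normal family on $|u|<2A$. Let $\tilde G$ be a limit along a sequence with $\rho(b_i)\to0$.

If $\tilde G(u)\notin\Lambda$, then $\tilde G(u)$ lies in the open set $U$, and the ratio in the statement stays away from zero. If $\tilde G(u)\in\Lambda$, the curve crosses a local weak stable manifold transversally at $u$. The crossing persists for nearby curves, so the ratio tends to zero.

At $u=0$ the ratio equals 1. Hence $\tilde G(0)\in U$ for every limit, and $\tau(b)-T=\tau(\tilde G_b(0))$ is bounded. Applying the flow for this bounded time turns $\tilde G_b$ into $G_b$ and proves the lemma. ∎

Two consequences follow by compactness. In both, the case of $\rho$ bounded below is immediate.

**(a)** We have $|\phi'(b)|\asymp1/\rho(b)$. The functions
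$$
u\mapsto\Phi(b+\rho(b)u)-(0,\tau(b)),\qquad u\mapsto\ln\big(\rho(b)\,|\phi'(b+\rho(b)u)|\big)
$$
extend holomorphically, with uniform bounds, to a fixed disk about $0$. Indeed, the first is $\Phi\circ G_b$, and every limit $G$ has $G(0)\in U$ and is not tangent to the flow.

**(b)** If $|b-b_1|\le A\rho(b_1)$ and $\tau(b)\le\tau(b_1)+1$, then $\rho(b)\ge c_A\,\rho(b_1)$. Otherwise, along some sequence, the point of $G_{b_1}$ corresponding to $b$ would tend to $W^s$. Equation (4) would then give $\tau(b)-\tau(b_1)\to\infty$.

The next lemma is the key step. For a curve $\Gamma$, write $\Gamma^\sharp=(\Gamma,\Gamma')$ and

$$
Z_\Gamma(s)=\int_0^1|(\phi\circ\Gamma)'(t)|^{-s}\,dt ,
$$

with the integrand set to zero where $\Gamma(t)\notin U$. This integrand has a fractal set of singularities, which moves with $\Gamma$. Nevertheless, $Z_\Gamma$ is the integral of a fixed holomorphic function of position and velocity. The proof uses spaces of holomorphic functions in the manner of Ruelle, Rugh and Fried [7].

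**Lemma 2.** *Let $\Gamma_0$ be holomorphic on a neighborhood $\Omega$ of $[0,1]$. Suppose that on $[0,1]$ it regularly parametrizes an arc of a leaf with endpoints in $U$. Then there are a contour $\Xi\subset\Omega$, a radius $r_0>0$ and functions $\Psi_s$ such that*

$$
Z_\Gamma(s)=\oint_\Xi\Psi_s\big(t,\Gamma^\sharp(t)-\Gamma_0^\sharp(t)\big)\,dt
\tag{6}
$$

*for every arc $\Gamma$ in $M$ that is holomorphic and uniformly close enough to $\Gamma_0$ on $\Omega$. The map $s\mapsto\Psi_s$ is meromorphic on $\mathbb C$. Its values lie in the Banach space of bounded continuous functions of $(t,\eta)\in\Xi\times\{|\eta|<r_0\}$ that are holomorphic in $\eta$. Equation (6) holds for $\mathrm{Re}\,s>0$ away from the poles.*

*Proof. (i) Charts.* Fix a small $\ell_0$. Call an arc of a leaf *standard* if it meets $\Lambda$, its length is in $[\ell_0/3,\ell_0]$, and its endpoints are at leaf distance at least $\kappa\ell_0/3$ from $\Lambda$. Parametrize it at constant speed as $\alpha(x)$, $x\in[0,1]$. The standard arcs form a compact family of analytic curves. The condition on the endpoints is closed because transversal crossings persist and $W^u\cap W^s=\Lambda$.

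Let $\pi$ be the nearest-point projection onto $M$. To each standard arc attach the cross-sections

$$
\iota(x,y)=\pi\Big(\alpha(x)+\sum_{i=1}^{d-2}y_ie_i\Big),
$$

where $(e_i)$ is any orthonormal frame tangent to $M$ at $\alpha(0)$ and normal to both the arc and the flow. These *charts* also form a compact family. We add one *root* chart, $\iota(x,y)=\pi(\Gamma_0(x)+y)$, with $y$ in the ambient space. The root need not be injective, because it is never used as a target.

Flow the axis $y=0$ of a chart for a large fixed time $T$. The endpoints of the image are at leaf distance at least $\kappa\ell_0/3$ from $\Lambda$, since local leaves contract backward in time. If the axis meets $\Lambda$, its image is longer than $\ell_0$. By porosity, repeated cuts in middle thirds divide it into parts with lengths in $[\ell_0/3,\ell_0]$, at points whose distance from $\Lambda$ is at least $\kappa\ell_0/3$.

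The parts that meet $\Lambda$ are standard. We call them *children* and choose a chart for each. A child comes from an interval $I\subset[0,1]$. Let $X$ be $[0,1]$ minus the interiors of these intervals. Over $X$, the axis lies in $U$.

Let $F=(F_1,F_2)$ be the Poincaré map from the parent chart to the chart of a child, with transit time near $T$. Then $F(x,0)=(f(x),0)$, where $f$ maps $I$ onto $[0,1]$. Let $\sigma$ be the sign of $f'$. For large $T$,

$$
\sigma f'\ge10,\qquad\|\partial_yF_2(x,0)\|\le1/20\qquad\text{on }I .
$$

The second bound holds because $\partial_yF_2$ represents the linearized flow modulo the weak unstable plane, along an orbit segment that stays near $\Lambda$.

*(ii) A finite system.* For fixed $T$, the set of all choices of parent, cuts and child charts is compact. The constants below can therefore be chosen for all of them at once.

Let $V_a$ be the complex $a$-neighborhood of $[0,1]$. Choose $w$ so small that $\overline{V_{4w}}\subset\Omega$ and $f^{-1}$ is holomorphic on $V_{4w}$. We also require $\mathrm{Re}(\sigma f')\ge9$ and $\|\partial_yF_2(x,0)\|\le1/10$ on $f^{-1}(V_{4w})$. In particular, $f^{-1}(V_{4w})\subset V_{w/2}$.

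For a slope $v$ put

$$
J=\partial_xF_1+\partial_yF_1\,v,\qquad \hat v=(\partial_xF_2+\partial_yF_2\,v)/J .
$$

We have $|F_2|\le|y|/10+O(|y|^2)$ and $\partial_xF_2=O(|y|)$. Let $Y$ be the complex domain $\{|y|<r,\ |v|<Lr\}$. Taking $L$ large and then $r$ small, we obtain

$$
|F_1-f|<w/2,\qquad \mathrm{Re}(\sigma J)>2,\qquad (F_2,\hat v)\in\tfrac12Y
\tag{7}
$$

for $x\in f^{-1}(V_{4w})$ and $(y,v)\in2Y$, with a uniform margin. We take $w$ and $r$ small enough that also

$$
H(x,y,v)=\ln\big|D(\phi\circ\iota)(x,y)\,(1,v)\big|
$$

extends to a bounded holomorphic function for $x$ within $w$ of $X$ and $(y,v)\in Y$. The real orbit segments from parents to children lie in the interior of $\mathcal N$.

These properties survive if the chart of a child is replaced by a sufficiently close chart. The replacement changes $F$, but we keep the old $f$, $I$ and $X$. Choose a fine finite net of charts. Fix one subdivision for the root and for each chart of the net, and replace each child chart by a nearby chart of the net. From now on there are finitely many charts and maps.

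*(iii) Recursion.* A *graph* in a chart is a holomorphic function $\gamma$ on $V_{3w}$, real on the real axis, with $(\gamma,\gamma')\in\frac12Y$. For a bounded holomorphic function $g$ on $V_{3w}$, put

$$
Z(\gamma,g)=\int_0^1\Big|\frac{d}{dx}\phi\big(\iota(x,\gamma(x))\big)\Big|^{-s}g(x)\,dx .
$$

By Eq. (7) and Rouché's theorem, the map $x\mapsto\hat x=F_1(x,\gamma(x))$ has a holomorphic inverse on $V_{3w}$. Each child thus receives a graph $\hat\gamma(\hat x)=F_2(x,\gamma(x))$ and a function $\hat g(\hat x)=g(x)(\sigma J)^{-1-s}$. Since $\phi$ is constant along orbits, $Z(\hat\gamma,\hat g)$ equals the integral of the parent's integrand over $\{x:0\le\hat x\le1\}$.

It follows that $Z(\gamma,g)-\sum Z(\hat\gamma,\hat g)$, with the sum over children, consists of integrals of

$$
h(x)=e^{-sH(x,\gamma(x),\gamma'(x))}g(x).
$$

One of them is over $X$. The others are signed corrections, from an endpoint $x_0$ of some $I$ to the nearby solution $x_\gamma$ of $F_1(x,\gamma(x))=f(x_0)$. The argument principle and integration by parts give

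$$
\int_{x_0}^{x_\gamma}h\,dx=-\frac1{2\pi i}\oint_{|f(x)-f(x_0)|=w}h(x)\,\ln\frac{F_1(x,\gamma(x))-f(x_0)}{f(x)-f(x_0)}\,dx .
$$

The principal logarithm is well defined by Eq. (7). Every term is now an integral over a path in $V_{w/2}$ that does not depend on $\gamma$. Its integrand has the form $\psi_x(\gamma^\sharp(x))g(x)$, with $\psi_x$ bounded and holomorphic on $Y$.

Let $\Xi=\partial V_{2w}$. For $x\in V_{w/2}$, Cauchy's formula gives

$$
\psi_x(\gamma^\sharp(x))\,g(x)=\frac1{2\pi i}\oint_\Xi\frac{\psi_x(\gamma^\sharp(z))}{z-x}\,g(z)\,dz .
\tag{8}
$$

Let $\mathcal B$ be the direct sum, over the charts, of the spaces of bounded holomorphic functions on $(V_{3w}\setminus\overline{V_w})\times Y$. For $\Theta\in\mathcal B$ put

$$
\langle\Theta;\gamma,g\rangle=\oint_\Xi\Theta(z,\gamma^\sharp(z))\,g(z)\,dz ,
$$

using the component of $\Theta$ that belongs to the chart of $\gamma$. By Eq. (8), there is $\Theta_s\in\mathcal B$, entire in $s$, such that

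$$
Z(\gamma,g)=\langle\Theta_s;\gamma,g\rangle+\sum Z(\hat\gamma,\hat g).
\tag{9}
$$

*(iv) Summation.* Define an operator on $\mathcal B$ by

$$
(\mathcal L_s\Theta)(z,y,v)=\sum_{\rm children}\frac1{2\pi i}\oint_{f^{-1}(\Xi)}\Theta\big(F(x,y),\hat v\big)\,\frac{J\,(\sigma J)^{-1-s}}{z-x}\,dx .
$$

The map $x\mapsto\hat x$ sends $f^{-1}(\Xi)$ to a contour within $w/2$ of $\Xi$. Deforming that contour to $\Xi$ and using Eq. (8), we find

$$
\sum\langle\Theta;\hat\gamma,\hat g\rangle=\langle\mathcal L_s\Theta;\gamma,g\rangle .
$$

By Eq. (7), $\mathcal L_s\Theta$ is holomorphic, and bounded by a multiple of $\|\Theta\|$, on the larger domain $z\notin\overline{V_{3w/4}}$, $(y,v)\in2Y$. Montel's theorem shows that $\mathcal L_s$ is compact. It is entire in $s$, and $\|\mathcal L_s\|\lesssim2^{-s}$ for real $s>0$.

The analytic Fredholm theorem [14] states that, for an entire family of compact operators, $(1-\mathcal L_s)^{-1}$ is meromorphic on $\mathbb C$ if it exists at one point. So $\Psi_s=(1-\mathcal L_s)^{-1}\Theta_s$ is meromorphic.

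A real point of a graph that passes through children forever stays in $\mathcal N$, so it is not in $U$. Every other point comes within $w$ of a set $X$ after finitely many steps, each with $|J|>2$. As $H$ is bounded, $|d\phi/dx|$ is bounded below on all graphs. Hence $Z(\gamma,g)$ is holomorphic for $\mathrm{Re}\,s>0$, and for fixed $s$ we have $|Z(\gamma,g)|\lesssim\sup|g|$.

Iterate Eq. (9) $q$ times. If no chart has more than $B$ children, the remainder for real $s$ is $O\big((B2^{-1-s})^q\big)$. Therefore $Z(\gamma,g)=\langle\Psi_s;\gamma,g\rangle$ for large real $s$, and by analytic continuation for $\mathrm{Re}\,s>0$. In the root chart, the choice $\gamma=\Gamma-\Gamma_0$, $g=1$ gives Eq. (6). ∎

We can now prove the theorem.

*The pieces.* After the cuts of stage $q$, all lengths are multiples of $2^{-q}/k$ and lie in $(2^{-q}/3,2^{-q}]$. Each piece has been divided into at most four parts.

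For large $k$, porosity provides a grid point $b_1$ with $\rho(b_1)\ge\kappa\ell/6$ in the middle third of any piece being cut. By (b), the chosen cut point is also at distance $\gtrsim\ell$ from $K$. By (a), a piece that is not retired has $\rho(a)\lesssim k\ell$, and so do its parts at the next stage. Every piece therefore satisfies

$$
\rho(a)\ge\kappa_1\ell,\qquad \rho(a+\ell)\ge\kappa_1\ell,\qquad\rho(a)\le k\ell/\kappa_1,
\tag{10}
$$

with $\kappa_1>0$ independent of $k$. A retired piece satisfies, in addition, $\rho(a)\gtrsim k\ell$.

We fix $k$ so large that (a) has the following two consequences. All the $\Phi_P$ are holomorphic and uniformly bounded on $|t|<2/k$. For retired pieces, $\Phi_P$ and $\ln(\ell|\phi'(a+\ell t)|)$ are holomorphic and uniformly bounded on $|t|<3$. In particular, all difference quotients in the variable $t$ have error $O(2^{-n})$.

For any interval $P$ satisfying Eq. (10), put $\Gamma_P(t)=S^{\tau(a)}C(a+\ell t)$. Then $\Phi_P=\Phi\circ\Gamma_P$, and for $\mathrm{Re}\,s>0$

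$$
Z_P(s):=\int_P|\phi'|^{-s}db=\ell^{1+s}Z_{\Gamma_P}(s),\qquad|Z_P(s)|\lesssim\ell^{1+\mathrm{Re}\,s},
\tag{11}
$$

locally uniformly in $s$. By Lemma 1, the curves $\Gamma_P$ with small $\ell$ are precompact in the uniform norm on a fixed connected neighborhood $\Omega$ of $[0,1]$. Every limit $\Gamma_0$ as $\ell\to0$ satisfies the hypotheses of Lemma 2 and maps $[0,1/k]$ into $U$.

Extend $\Phi^{-1}$ analytically to a neighborhood of $\Sigma\times\mathbb R$ in $\mathbb R^m$. For $t\in[0,1/k]$, the vector $\Gamma^\sharp(t)-\Gamma_0^\sharp(t)$ is then a holomorphic function of $(\Phi\circ\Gamma)^\sharp(t)$. There is $r_1>0$, independent of $t$, such that this function has norm less than $r_0$ on the complex ball of radius $r_1$ about $(\Phi\circ\Gamma_0)^\sharp(t)$.

Give each limit $\Gamma_0$ a neighborhood whose members $\Gamma$ have three properties:

- Equation (6) holds.
- $|\Gamma^\sharp-\Gamma_0^\sharp|<r_0$ on $V_{3w}$.
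- For $t\in[0,1/k]$, the point $(\Phi\circ\Gamma)^\sharp(t)$ is within $r_1/3$ of the center of the ball above.

Finitely many of these neighborhoods cover the closure $\mathcal F$ of $\{\Gamma_P:\ell\le\ell_1\}$, for some $\ell_1>0$. The cover does not depend on $j$ or $n$.

*The pole.* Carry out steps 1 and 2, without pruning, until all listed pieces are shorter than $\ell_1$. The retired pieces contribute entire functions to $Z$. By Eqs. (6) and (11), the others contribute meromorphic functions. So $Z$ continues meromorphically to $\mathbb C$.

By (a) and Eq. (5), the integral defining $Z$ converges for $\mathrm{Re}\,s>D-1$, and $Z(s)\asymp(s+1-D)^{-1}$ as $s\downarrow D-1$. Thus $Z(1-u)$ has a simple pole at $u=2-D$, and no other pole in the closed disk $|u|\le2-D$. Subtracting the principal part, we find $a_0\neq0$ and $\theta_0<1$ with

$$
\mu_\nu=a_0(2-D)^{-\nu}\big(1+O(\theta_0^\nu)\big).
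\tag{12}
$$

*The error of one pruning.* On the compact set $\mathcal F$, the map $\Gamma\mapsto\Phi\circ\Gamma|_{[0,1/k]}$ is continuous. It is injective by the identity theorem, so its inverse is uniformly continuous. Within a class, the functions $\Phi_P$ differ by $O(1/j)$.

Pruning happens only when there are more than $R>n$ pieces, so that $\ell<3/n\le\ell_1$ for large $n$. By the Lebesgue covering lemma, if $j$ is large, all the curves $\Gamma_P$ of a pruned class lie in one neighborhood of the cover. Let $\Gamma_0$ be its center.

Fix a circle about $s=1$, with radius between $1/2$ and $3/4$, that avoids the poles of the finitely many functions $\Psi_s$. From now on $s$ lies on this circle. Let $\Delta_P$ be the changes of the weights in the class, and put $\|\Delta\|=\sum|\Delta_P|$. For $t_*\in\Xi$ define

$$
h(t)=\sum_P\Delta_P\,\Psi_s\big(t_*,\Gamma_P^\sharp(t)-\Gamma_0^\sharp(t)\big).
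$$

This function is holomorphic on $V_{3w}$, and $|h|\lesssim\|\Delta\|$ there.

At a node $t_i$, the factor multiplying $\Delta_P$ is a bounded holomorphic function of $\Phi_P^\sharp(t_i)$ on a ball of radius $r_1$. It is the same function for all $P$ in the class. Replacing $\Phi_P^\sharp(t_i)$ by its computed value changes it by $O(2^{-n})$. The computed values lie in the concentric ball of radius $r_1/2$, where the Taylor polynomial of degree $n$ has error $O(2^{-n})$. That polynomial contributes nothing to the sum, by Eq. (3). Hence

$$
|h(t_i)|\lesssim2^{-n}\|\Delta\|,\qquad i=0,\dots,n .
$$

Chebyshev interpolation has Lebesgue constant $O(\ln n)$, and it converges geometrically for functions bounded and holomorphic near the interval [15]. So $|h|\lesssim e^{-cn}\|\Delta\|$ on $[0,1/k]$. The two-constants theorem, applied in $V_{3w}\setminus[0,1/k]$, extends this bound to $\Xi$ with a smaller $c$. Now set $t=t_*$ and integrate over $\Xi$. Equations (6) and (11) give

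$$
\Big|\sum_P\Delta_PZ_P(s)\Big|\lesssim e^{-cn}\,\ell^{1+\mathrm{Re}\,s}\,\|\Delta\| ,
\tag{13}
$$

with constants independent of $j$.

*The total error.* Taking $Q=1$ in Eq. (3) shows that pruning preserves the total weight of a class. Since the weights are nonnegative, $\|\Delta\|$ is at most twice that total. It also follows that $\sum\omega_P\ell_P=1$ at all times, where the sum includes the retired pieces.

The corresponding sum $\sum\omega_PZ_P(s)$ starts at $Z(s)$ and is unchanged by cutting. Since $\mathrm{Re}\,s\ge1/4$, the three sources of error are bounded as follows.

- By Eq. (13), all the prunings of stage $q$ together change the sum by $O(2^{-q/4}e^{-cn})$.
- By Eq. (11), discarding the last pieces changes it by $O(2^{-n/4})$.
- Gauss quadrature converges geometrically on the retired pieces [15]. Including the errors in the data, it contributes $O(2^{-n})$ in total.

Thus $|\hat Z-Z|\lesssim e^{-cn}$ on the circle. Cauchy's estimate gives $|\hat\mu_i-\mu_i|\lesssim2^\nu e^{-cj\nu}$ for $i=\nu,\nu+1$. By Eq. (12), $|\mu_i|\gtrsim2^{-\nu}$. Therefore

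$$
|\hat D_\nu-D|\lesssim\theta_0^\nu+(4e^{-cj})^\nu ,
$$

which decreases geometrically once $j$ is large.

*The cost.* The $\Phi_P$ are uniformly bounded, and at most $k$ lengths occur at each stage. The number of classes is therefore bounded independently of $n$, and each stage handles $O(R)=O(n^{2m+1})$ pieces. Each piece costs $O(n)$ orbits, and there are $n$ stages. This gives $O(n^{2m+3})$ orbits.

Every orbit followed to its exit has $\rho\gtrsim2^{-n}$, so by Lemma 1 all integration times are $O(n)$. Pruning is linear algebra on matrices of size $O(R)$. This proves the theorem. ∎

Taking $\nu\asymp\ln(1/\delta)$ gives Eq. (1). To compare with the earlier methods, note that the smallest separation used is $\epsilon\asymp4^{-n}$. The error of the OMM method is then a positive power of $\epsilon$, and

$$
\frac{N_{OMM}}{\min(N_{OFE},N_{unc})}\lesssim\epsilon^{\min(D,1-D)}\ln^{2m+3}(1/\epsilon).
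$$

This ratio tends to zero for every $0<D<1$.

***Example.*** — Consider the scattering system of Ref. [2], a particle of unit mass in a planar potential $V$ that is a sum of repulsive Gaussian hills. Let the energy $E>0$ be a regular value of $V$, so that the energy surface is an analytic three-manifold. Take a large disk about the origin that contains the centers of the hills and the segment of initial conditions. On and outside its boundary,

$$
\frac{d^2}{dt^2}\frac{|\mathbf x|^2}{2}=2(E-V)-\mathbf x\cdot\nabla V>0 .
$$

The outgoing states on the boundary circle therefore form a surface $\Sigma$ that is crossed transversally and at most once. Let $\vartheta$ be the polar angle of the exit point, and let $\beta$ be the angle between the velocity and the outward normal. Then

$$
\phi=(2+\sin\beta)(\cos\vartheta,\sin\vartheta)
$$

embeds $\Sigma$ in the plane, so $m=3$.

An orbit inside the disk either crosses $\Sigma$ or converges to the set of bounded orbits. Hence (A) holds whenever the bounded orbits form a hyperbolic basic set. At every such energy, and for every segment satisfying (B), the dimension is obtained with error $\delta$ from $O(\ln^9(1/\delta))$ orbits.

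We do not verify hyperbolicity for the particular parameters of Ref. [2], and the hilltop energy studied there is excluded. The result is asymptotic, and we report no numerical tests. With an exponent of 9 and constants that are not explicit, we claim no gain at an accuracy of two or three digits.

We also note that finite smoothness cannot replace analyticity. Take the unit-time suspension of Smale's horseshoe map of the sphere, affine near the horseshoe, with horizontal expansion $\lambda>2$ and vertical contraction $1/\lambda$. Let $\Sigma$ surround the attracting orbit, and let $C$ cross the horseshoe horizontally. Then $D=\ln2/\ln\lambda$. Fix $r\ge2$, and suppose that a deterministic method has error at most $\delta$ for all smooth flows in a fixed $C^r$ neighborhood of this one.

Let $\mathcal T$ be its total integration time on the unperturbed flow, counting at least one unit per orbit. The horseshoe is covered by $4^q$ squares of side $\lambda^{-q}$. They have disjoint neighborhoods of width $c\lambda^{-q}$, which give disjoint flow tubes of unit duration. The integrated orbits meet at most $3\mathcal T$ tubes. For the least $q$ with $4^q\ge6\mathcal T$, at least half of the tubes are not visited.

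We use the usual device of hiding a perturbation where no data are taken. In each unvisited tube, add to the vector field the term

$$
-\varepsilon_q\,\zeta\,\chi\,(x-x_c)\,\partial_x,\qquad\varepsilon_q=\varepsilon_0\lambda^{-q(r-1)} .
$$

Here $x_c$ is the abscissa of the center of the square. The function $\chi$ is a cutoff on the scale $\lambda^{-q}$, equal to 1 within $c\lambda^{-q}/2$ of the square. The function $\zeta$ is a bump of integral 1 in the suspension coordinate.

The perturbation has $C^r$ norm $O(\varepsilon_0)$, so it is admissible for a small fixed $\varepsilon_0$. The method sees the same orbits and returns the same answer. By shadowing, the saddle moves by $O(\varepsilon_0\lambda^{-qr})$, so it stays where $\chi=1$. Each passage through an altered tube multiplies the horizontal expansion by $e^{-\varepsilon_q}$.

The uniform Bernoulli measure has entropy $\ln2$ and gives equal mass to all tubes. The new dimension is therefore at least $\ln2/(\ln\lambda-\varepsilon_q/2)$. It follows that $\delta\gtrsim\lambda^{-q(r-1)}$, that is,

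$$
\mathcal T\gtrsim\delta^{-2D/(r-1)} .
$$

For analytic flows, the total integration time of the OMM method is $O(\ln^{2m+4}(1/\delta))$.

To conclude, for analytic flows with a hyperbolic saddle having one unstable direction, the exit data on a single segment determine $\nu$ digits of the fractal dimension at a cost polynomial in $\nu$. This replaces the power laws of the OFE and uncertainty methods by a power of a logarithm, on both sides of $D=1/2$. The reason is Eq. (6), which reduces the fractal content of an interval to moments that can be measured where the output is smooth. We leave open the optimal exponent, and whether one scalar output function would suffice.
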